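\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\gl}{\lambda}
\newcommand{\gs}{\sigma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\proof}{\noindent{\bf Proof\ \ }}
\newcommand{\qed}{\hfill $\Box$\medskip}

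\title{Ideals and Simple Modules of Twisted Forms:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent{\bf Abstract.}
Lau and Pianzola determined the maximal ideals of the Galois twisted forms of a current algebra $\fg\ot_k R$ and, in the Lie case, their finite-dimensional simple modules. We give short proofs of both theorems. A linear retraction of the splitting ring onto $R$ shows at once that every ideal of such a form comes from a unique ideal of $R$, for a central simple algebra $\fg$ of any dimension. The classification of modules then reduces to the highest weight theorem.
\end{small}

\section{Introduction}

Let $\fg$ be a central simple algebra over a field $k$, not necessarily associative, and write $\fg(A)=\fg\ot_kA$ for a commutative $k$-algebra $A$. Given an extension $R\subseteq S$ of such algebras, an $R$-algebra $\cL$ is called an {\em $S/R$-form} of $\fg(R)$ when there is an isomorphism of $S$-algebras
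\begin{equation}\label{form}
\cL\ot_RS\simeq\fg(S).
\end{equation}
For $\fg$ of finite dimension and $S/R$ Galois with finite group $\Gamma$, Lau and Pianzola \cite[Theorems 2.9 and 3.9]{LP} proved two results:
\medskip

(1) The map $I\mapsto I\cL$ is a bijection from the maximal ideals of $R$ to those of $\cL$.
\medskip

(2) Suppose that $k$ is algebraically closed of characteristic $0$, that $R$ is of finite type, and that $\fg$ is a Lie algebra. Then the finite-dimensional simple $\cL$-modules are tensor products of evaluation modules. They are classified by the finitely supported $\Gamma$-invariant functions from $\Max(S)$ to the set $P_+$ of dominant integral weights.
\medskip

The basic examples are the loop and multiloop algebras of affine and extended affine Lie theory. There $R$ and $S$ are Laurent polynomial rings, and one can work with the grading by monomials. A general form comes with no grading, but one feature of the example survives. Deleting the monomials that lie outside $R$ is an $R$-linear retraction $S\to R$, and every Galois extension has such a retraction $\pi$. This is the only property of $S/R$ that we need for (1).

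The argument is as follows. An ideal $\cI$ of $\cL$ spans an ideal $S\cI$ of $\fg(S)$, which the density theorem identifies as $\fg\ot_kJ=J\cL$ for some ideal $J$ of $S$. The product $\cI\cL$ has the same span. Applying $1\ot\pi:\cL\ot_RS\to\cL$ gives
$$\cI=\pi(J)\cL.$$
Thus {\em all} ideals of $\cL$ come from $R$ (Theorem \ref{ideals}), with no finiteness assumption on $\fg$, $R$ or $S$.

For (2), we fix one point of $\Max(S)$ over each point of $\Max(R)$. Evaluation at a finite set $F$ of these points maps $\cL$ onto $\fg^F$, and (1) implies that any two simple modules factor through a common such map. They can therefore be compared by their highest weights as $\fg^F$-modules. The Galois cocycle appears only in a one-line formula for changing the chosen points.

The original proof of (1) also starts from the ideal $J$. It goes on to show that $J$ determines $\cI$ by faithful flatness, that $J$ is $\Gamma$-stable by a computation with the cocycle, and that maximal ideals of $R$ generate radical ideals of $S$ by the structure of \'etale algebras. A further argument passes from $R$-ideals to $k$-ideals. The retraction replaces all four steps. Another route to (1) is the theory of Azumaya algebras \cite{AG} in its nonassociative form \cite{Wis}: one descends finite presentation, identifies the multiplication algebra of $\cL$ with $\End_R(\cL)$, and applies Morita theory. None of this is needed here. For multiloop algebras, and for equivariant map (super)algebras of free abelian group actions, descriptions of all the ideals were given by Lau \cite[Proposition 2.7]{Lau10} and Savage \cite[Proposition 8.1]{Sav}, in terms of gradings.

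Statement (2) was later extended by Lau \cite{Lau14} to arbitrary finite group actions, for reduced $S$, by adapting the method of Neher, Savage and Senesi \cite{NSS}. That proof passes through isotropy subalgebras and the radical of each fibre, which do not appear below. From \cite{LP,Lau14,NSS} we retain the passage to a semisimple quotient, the use of orbit representatives, and formula (\ref{change}). The comparison of triangular decompositions in \cite[Proposition 3.7]{LP} is no longer required.

The two tools of Section \ref{sec2} are also known. The density argument is classical and occurs in \cite[Lemma 2.3]{LP}. The retraction is due to Chase, Harrison and Rosenberg \cite{CHR}. It is a version of the Reynolds operator, and Neher and Pianzola \cite[\S2]{NP} used the same map $1\ot\pi$ to descend derivations of twisted forms. The contribution of this note is the observation that these two tools alone determine the ideals. We include proofs of both, and we assume no result of \cite{LP}.

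\bigskip

\noindent{\bf Notation:} The rings $R\subseteq S$ are commutative, associative and unital $k$-algebras, $\Max$ denotes the set of maximal ideals, and $\ot$ means $\ot_k$. A product $AB$ of two sets is the additive group generated by the elements $ab$. An {\em ideal} of $\cL$ is any additive subgroup $\cI$ with $\cI\cL+\cL\cI\subseteq\cI$. In particular, two-sided $k$-ideals and $R$-ideals are ideals.

\section{Twisted forms and their ideals}\label{sec2}

In this section the field $k$ is arbitrary. By a {\em retraction} of $S/R$ we mean an $R$-linear map $\pi:S\to R$ with $\pi(1)=1$. Recall that $S/R$ is {\em Galois} for a finite group $\Gamma$ of automorphisms of $S$ if $S^\Gamma=R$ and the map
\begin{equation}\label{galois}
S\ot_RS\longrightarrow\prod_{\gamma\in\Gamma}S,\qquad a\ot b\longmapsto(a\,{}^\gamma b)_{\gamma\in\Gamma}
\end{equation}
is bijective. The trace $\tr(s)=\sum_\gamma{}^\gamma s$ is then an $R$-linear map $S\to R$.

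\begin{lemma}[\cite{CHR}]\label{retraction}
If $S/R$ is Galois, then it has a retraction, and $S$ is a finitely generated $R$-module.
\end{lemma}
\proof By (\ref{galois}), there are finitely many $a_i,b_i\in S$ with $\sum_ia_i\,{}^\gamma b_i=\delta_{1,\gamma}$. Then $s=\sum_ia_i\tr(b_is)$ for all $s\in S$, so the $a_i$ generate $S$ over $R$. Taking $s=1$ gives $\sum_ia_ir_i=1$, where $r_i=\tr(b_i)$. The polynomial $\prod_\gamma\big(\sum_i{}^\gamma a_iX_i\big)$ has coefficients in $S^\Gamma=R$, has no constant term, and takes the value $1$ at $(r_i)$. Hence $1$ lies in the ideal $\tr(S)$ of $R$. Choose $c$ with $\tr(c)=1$, and set $\pi(s)=\tr(cs)$.\qed

When $|\Gamma|$ is invertible in $k$, one can simply take $\pi=|\Gamma|^{-1}\tr$.

Let $\fg$ be a central simple $k$-algebra of any dimension, and let $E\subseteq\End_k(\fg)$ be the unital $k$-algebra generated by the left and right multiplications. Central simplicity means that $\fg\fg\neq0$, that $\fg$ is a simple $E$-module, and that $\End_E(\fg)=k$. In particular, $\fg\fg=\fg$. By the Jacobson density theorem \cite[XVII, Theorem 3.2]{Lang}, any finite linearly independent family in $\fg$ can be sent to prescribed values by an element of $E$.

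\begin{lemma}\label{split}
Every $S$-ideal $K$ of $\fg(S)$ equals $\fg\ot J$ for some ideal $J$ of $S$.
\end{lemma}
\proof The set $J=\{s\in S\mid\fg\ot s\subseteq K\}$ is an ideal, and $\fg\ot J\subseteq K$. Let $z=\sum_ix_i\ot s_i\in K$, with the $x_i$ linearly independent. Given $y\in\fg$ and an index $j$, choose $e\in E$ with $ex_i=\delta_{ij}y$ for all $i$. Then $y\ot s_j=(e\ot1)z\in K$. Thus every $s_j$ is in $J$.\qed

Now suppose that $S/R$ has a retraction $\pi$, and let $\cL$ be an $S/R$-form of $\fg(R)$. Fix an isomorphism (\ref{form}) and treat it as an equality. The map
$$\Pi=1\ot\pi:\ \cL\ot_RS\longrightarrow\cL$$
is a left inverse to $z\mapsto z\ot1$. We may therefore regard $\cL$ as an $R$-subalgebra of $\fg(S)$, and then
\begin{equation}\label{basic}
S\cL=\fg(S),\qquad\Pi(sz)=\pi(s)z\quad(s\in S,\ z\in\cL).
\end{equation}

\begin{theorem}\label{ideals}
Let $\cL$ be an $S/R$-form of $\fg(R)$, where $S/R$ has a retraction. Then $I\mapsto I\cL$ is an isomorphism from the ordered set of ideals of $R$ onto the ordered set of ideals of $\cL$. Moreover, $\cI\cL=\cI$ for every ideal $\cI$ of $\cL$.
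\end{theorem}
\proof Let $\cI$ be an ideal of $\cL$. Since $S\cL=\fg(S)$, the span $S\cI$ is an $S$-ideal of $\fg(S)$. By Lemma \ref{split}, $S\cI=\fg\ot J=J\cL$ for an ideal $J$ of $S$. Since $\fg\fg=\fg$, we also have $S(\cI\cL)=(\fg\ot J)(\fg\ot S)=J\cL$. Apply $\Pi$ to these two equations. As $\pi(S)=R$ and $\cI\cL$ is an $R$-module, (\ref{basic}) gives
$$R\cI=\pi(J)\cL=\cI\cL.$$
But $\cI\cL\subseteq\cI\subseteq R\cI$. Hence $\cI=\cI\cL=\pi(J)\cL$, where $\pi(J)$ is an ideal of $R$.

Conversely, if $I$ is an ideal of $R$, then $I\cL$ is an ideal of $\cL$ with $S$-span $\fg\ot IS$. Thus $I\cL\subseteq I'\cL$ implies $IS\subseteq I'S$, and so $I=\pi(IS)\subseteq\pi(I'S)=I'$. The reverse implication is clear.\qed

Together with Lemma \ref{retraction}, this proves statement (1):

\begin{corollary}\label{maximal}
Let $\cL$ be an $S/R$-form of $\fg(R)$, with $S/R$ Galois. Then $\cL\cL=\cL$, the $k$-ideals and the $R$-ideals of $\cL$ are the same, and $I\mapsto I\cL$ is a bijection from $\Max(R)$ onto the set of maximal ideals of $\cL$.\qed
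\end{corollary}

The inverse map is the one described in \cite{LP}, namely $\cI\mapsto J\cap R$, where $S\cI=\fg\ot J$. Indeed, if $\cI=I\cL$, then $J=IS$ and $I\subseteq J\cap R\subseteq\pi(J)=I$.

\section{The finite-dimensional simple modules}\label{sec3}

From now on, $k$ is algebraically closed of characteristic $0$, and $\fg$ is a finite-dimensional simple Lie algebra, which is central by Schur's lemma. The extension $S/R$ is Galois with group $\Gamma$, the ring $R$ is of finite type over $k$, and $\cL\subseteq\fg(S)$ is an $S/R$-form as above. Representations are finite-dimensional over $k$.

Fix a Cartan subalgebra $\fh$ of $\fg$ and a pinning. Let $P_+$ be the set of dominant integral weights, and let $V_\gl$ be the simple $\fg$-module of highest weight $\gl\in P_+$. We use three textbook facts.
\begin{enumerate}
\item[(L1)] A subalgebra of $\mathfrak{sl}(V)$ that acts irreducibly on $V$ is a finite, possibly empty, direct sum of simple Lie algebras \cite[\S\S5.2, 19.1]{Hum}.
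\item[(L2)] For a finite set $F$, the modules $\bigotimes_{M\in F}V_{f(M)}$, with $f:F\to P_+$, represent each isomorphism class of simple $\fg^F$-modules exactly once. This is the highest weight theorem for the direct sum $\fg^F$ \cite[\S21.2]{Hum}.
\item[(L3)] Each automorphism $\theta$ of $\fg$ factors uniquely as $\Int\theta\circ\Out\theta$, where $\Int\theta$ is a product of maps $\exp(\ad x)$ with $x$ nilpotent, and $\Out\theta$ preserves the pinning \cite[VIII, \S5.3]{Bou}.
\end{enumerate}
In (L3), the pullback of $V_\mu$ along $\theta$ is isomorphic to $V_{\mu\circ\Out\theta}$. Indeed, the action of $\exp x$ on a module intertwines it with its pullback along $\exp(\ad x)$, while $\Out\theta$ preserves $\fh$ and the positive roots.

\subsection{Evaluation maps}

By Lemma \ref{retraction}, $S$ is of finite type over $k$. The Nullstellensatz then gives $S/M=k$ for each $M\in\Max(S)$. Write $s(M)$ for the residue of $s$, and define
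$$\ev_M:\ \fg(S)\to\fg,\qquad x\ot s\mapsto s(M)x.$$
The next lemma is standard.

\begin{lemma}\label{fibres}
The map $M\mapsto M\cap R$ sends $\Max(S)$ onto $\Max(R)$, and $\Gamma$ acts simply transitively on each fibre.
\end{lemma}
\proof The ideal $M\cap R$ is the kernel of a surjection $R\to k$, so it is maximal. If $I\in\Max(R)$, then $\pi(IS)=I$ shows that $IS\neq S$, and any maximal ideal containing $IS$ lies over $I$.

If $M\cap R=N\cap R$, then $a\ot b\mapsto a(M)b(N)$ is a homomorphism $S\ot_RS\to k$. It factors through exactly one factor of the product in (\ref{galois}). So there is exactly one $\gamma$ with $b(N)=({}^\gamma b)(M)$ for all $b$, that is, with $M={}^\gamma N$.\qed

Fix a {\em transversal} $X\subseteq\Max(S)$, meaning a subset with one point in each fibre. For finite $F\subseteq X$, put $\ev_F=(\ev_M)_{M\in F}:\fg(S)\to\fg^F$.

\begin{proposition}\label{factor}
\begin{enumerate}
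\item[{\rm(1)}] For every finite $F\subseteq X$, we have $\ev_F(\cL)=\fg^F$.
\item[{\rm(2)}] Every simple $\cL$-module is the pullback of a simple $\fg^F$-module along $\ev_F$, for some finite $F\subseteq X$.
\end{enumerate}
\end{proposition}
\proof (1) By the Chinese remainder theorem, every function $F\to k$ is induced by an element of $R$. Hence $\ev_F(\cL)=\ev_F(R\cL)=\ev_F(S\cL)=\fg^F$.

(2) By (1), $\cL\cap\ker\ev_M$ is a proper ideal for each $M\in X$. It contains $(M\cap R)\cL$. By Corollary \ref{maximal}, the two are equal, and every maximal ideal of $\cL$ arises in this way.

Let $\phi:\cL\to\End_k(V)$ be irreducible. Since $[\cL,\cL]=\cL$, its image lies in $\mathfrak{sl}(V)$. By (L1), $\ker\phi$ is a finite intersection of maximal ideals. Thus $\ker\phi=\cL\cap\ker\ev_F$ for some finite $F\subseteq X$, and the claim follows from (1).\qed

\subsection{Classification up to isomorphism}

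Write $V_\gl(M)$ for the $\cL$-module obtained by pulling back $V_\gl$ along $\ev_M$. We first compare these modules within a fibre.

Let $\Gamma$ act on $\fg(S)$ by ${}^\gamma z=(1_\fg\ot\gamma)z$. The map $1_\cL\ot\gamma$ is a second $\gamma$-semilinear automorphism of $\fg(S)=\cL\ot_RS$. Therefore $u_\gamma=(1_\cL\ot\gamma)(1_\fg\ot\gamma)^{-1}$ is an $S$-algebra automorphism, and
$$u_\gamma({}^\gamma z)=z\qquad(z\in\cL).$$
This identity determines $u_\gamma$, because ${}^\gamma\cL$ spans $\fg(S)$ over $S$. So $u$ is the Galois cocycle used to describe $\cL$ in \cite{LP}. Any $S$-algebra automorphism $\alpha$ of $\fg(S)$ reduces modulo $M$ to an automorphism $\alpha(M)$ of $\fg$, with $\ev_M\circ\alpha=\alpha(M)\circ\ev_M$.

\begin{lemma}\label{move}
Let $\gl,\mu\in P_+$, $N\in\Max(S)$ and $\gamma\in\Gamma$. Then $V_\gl({}^\gamma N)\simeq V_\mu(N)$ if and only if $\gl=\mu\circ\Out u_\gamma^{-1}({}^\gamma N)$.
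\end{lemma}
\proof Put $M={}^\gamma N$. For $z\in\cL$,
\begin{equation}\label{change}
\ev_N(z)=\ev_M({}^\gamma z)=\ev_M(u_\gamma^{-1}z)=u_\gamma^{-1}(M)\big(\ev_M(z)\big).
\end{equation}
Hence $V_\mu(N)\simeq V_{\mu\circ\Out u_\gamma^{-1}(M)}(M)$. Since $\ev_M(\cL)=\fg$, distinct weights $\gl$ give nonisomorphic modules $V_\gl(M)$.\qed

Following \cite{LP}, set
$${}^\gamma(\mu,N)=\big(\mu\circ\Out u_\gamma^{-1}({}^\gamma N),\,{}^\gamma N\big).$$
By Lemma \ref{move}, this is the unique pair over ${}^\gamma N$ that defines the same $\cL$-module as $(\mu,N)$, up to isomorphism. The formula therefore defines an action of $\Gamma$ on $P_+\times\Max(S)$, and this action preserves the set of pairs of weight $0$.

Call $f:\Max(S)\to P_+$ {\em invariant} if its graph $\{(f(M),M)\}$ is $\Gamma$-stable. Let $\cF^\Gamma$ be the set of invariant functions of finite support, and let $\cC$ be the set of isomorphism classes of simple $\cL$-modules. For $f\in\cF^\Gamma$, define
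$$V(f)=\bigotimes_{M\in X}V_{f(M)}(M).$$
Trivial factors are omitted, and the empty product is $k$. We can now prove statement (2).

\begin{theorem}\label{modules}
The module $V(f)$ is simple, and its isomorphism class does not depend on $X$. The map $f\mapsto[V(f)]$ is a bijection $\cF^\Gamma\to\cC$.
\end{theorem}
\proof By invariance and Lemma \ref{move}, the class of $V_{f(M)}(M)$ depends only on the fibre containing $M$. This gives independence of $X$. By Lemma \ref{fibres}, a function on $X$ has a unique invariant extension to $\Max(S)$, whose graph is the union of the orbits of the pairs $(f(M),M)$ with $M\in X$. Restriction thus identifies $\cF^\Gamma$ with the set of finitely supported functions $X\to P_+$.

Let $F\subseteq X$ be finite. Since $\ev_F(\cL)=\fg^F$, (L2) shows that the modules $V(f)$ with $f|_X$ supported in $F$ are simple and pairwise nonisomorphic. Any two finitely supported functions on $X$ are supported in a common $F$, so the map is injective. It is surjective by Proposition \ref{factor}(2) and (L2).\qed

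We restate the result in the notation of \cite[\S3]{LP}. Given nonzero $\gl_1,\ldots,\gl_m\in P_+$ and points $M_1,\ldots,M_m\in\Max(S)$ in distinct fibres, with $m\geq0$, let
$$V(\gl,M)=V_{\gl_1}(M_1)\ot\cdots\ot V_{\gl_m}(M_m).$$
Let $\chi_{[\gl,M]}\in\cF^\Gamma$ be the function that takes the value $\gl_i$ at $M_i$ and vanishes outside the fibres of the $M_i$.

\begin{corollary}
The simple $\cL$-modules are exactly the modules $V(\gl,M)$, up to isomorphism, and $[V(\gl,M)]\mapsto\chi_{[\gl,M]}$ is a well-defined bijection $\cC\to\cF^\Gamma$. Two modules $V(\gl,M)$ and $V(\mu,N)$ are isomorphic if and only if they have the same number of factors and, after reordering, $(\gl_i,M_i)={}^{\gamma_i}(\mu_i,N_i)$ for some $\gamma_i\in\Gamma$.
\end{corollary}
\proof Choosing a transversal through the $M_i$ gives $V(\gl,M)\simeq V(\chi_{[\gl,M]})$, and every element of $\cF^\Gamma$ has the form $\chi_{[\gl,M]}$. The pairs of nonzero weight in the graph of $\chi_{[\gl,M]}$ form the disjoint union of the orbits of the $(\gl_i,M_i)$. All the assertions now follow from Theorem \ref{modules}.\qed

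\begin{remark}{\em
The finite type hypothesis can be dropped, provided that $\Max$ is replaced by the set of maximal ideals with residue field $k$. Two observations are needed. If $R/I=k$ and $M$ lies over $I$, then $S/M=k$ by Lemma \ref{retraction}. If $I\cL$ is a maximal ideal of finite codimension, then $\cL/I\cL$ is a nonzero vector space over $R/I$, so $R/I$ is finite over $k$ and equals $k$. The proofs are otherwise unchanged.
}\end{remark}

\section{Applications}

\subsection{Loop and multiloop algebras}

Let $\gs_1,\ldots,\gs_n$ be commuting automorphisms of $\fg$ of finite orders $m_1,\ldots,m_n$, and fix primitive $m_i$th roots of unity $\xi_i$. Take
$$R=k[t_1^{\pm m_1},\ldots,t_n^{\pm m_n}]\subseteq S=k[t_1^{\pm1},\ldots,t_n^{\pm1}].$$
The Galois group is generated by the maps $\gamma_i$ that multiply $t_i$ by $\xi_i$ and fix the other variables. The associated multiloop algebra is the $S/R$-form
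$$\cL=\{z\in\fg(S)\mid{}^{\gamma_i}z=(\gs_i\ot1)z\hbox{ for all }i\}.$$
By Theorem \ref{ideals}, its ideals are the $I\cL$ with $I$ an ideal of $R$. Since $u_{\gamma_i}=\gs_i^{-1}\ot1$, a function $f$ is invariant precisely when
$$f({}^{\gamma_i}M)=f(M)\circ\Out\gs_i\qquad\hbox{for all $i$ and $M$.}$$
Theorem \ref{modules} thus becomes the classification by equivariant maps obtained in \cite{Lau10}.

\subsection{Margaux algebras}

If all automorphisms of $\fg$ are inner, then the invariant functions are those that are constant on fibres. In this case $\cC$ is in bijection with the finitely supported functions $\Max(R)\to P_+$, whatever the form $\cL$.

This applies to the Margaux algebra of Gille and Pianzola \cite{GP}, a Galois twisted form of $\mathfrak{sl}_2$ over a Laurent polynomial ring $R$ in two variables which is not a multiloop algebra. We recover the description of its simple modules in \cite[\S4.2]{LP}. Theorem \ref{ideals} shows in addition that its whole lattice of ideals is that of $R$.

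\end{document}
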